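\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sP}{\mathsf{p}}
\newcommand{\ZZ}{Z_{\rm g}Z_{\rm f}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\Large\bf Glueball-fermion hard scattering beyond the local approximation}

\vspace{1.5cm}

{\bf Abstract}
\end{center}

We obtain the glueball-fermion hard-scattering amplitude of planar ${\cal N}=4$ supersymmetric Yang-Mills theory with an infrared cut-off to all orders in $1/\sqrt{\lambda}$, for highest-weight states of arbitrary twist. Superconformal symmetry reduces it to explicit differential operators acting on four consecutive moments of the AdS Virasoro-Shapiro amplitude, plus a rational supergravity term. The leading order reproduces the Polchinski-Strassler radial integral, including its normalization, and we write out the first curvature correction. For minimal twists the fixed-angle cross section falls as $s^{-12}$, which corrects the power $s^{-11}$ reported earlier. In the Regge limit we resum the powers of $\log(s/|t|)/\sqrt{\lambda}$.
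\end{titlepage}

{\small\tableofcontents}
\newpage

\section{Introduction}

In reference \cite{MPS} Martin, Parlanti and Schvellinger studied the elastic scattering of a glueball and a spin-1/2 fermion in planar ${\cal N}=4$ supersymmetric Yang-Mills (SYM) theory with an infrared cut-off. They followed Polchinski and Strassler \cite{PS}: a flat-space string amplitude, here that of two dilatons and two dilatinos \cite{MPSflat}, is evaluated at the local momenta and integrated against the hadron wave functions. Using Stirling's formula for the string amplitude, they found a fixed-angle amplitude proportional to $s^{5/2-\cT/2}$, where $\cT$ is the total twist.

This local approximation is the standard route from string theory to the counting rules of gauge theories \cite{BF}. It has been applied to glueballs and mesons in several backgrounds \cite{Bianchi,Armoni,Barman} and to four fermions \cite{MPS4}. Since it drops the radial momenta and the curvature, it gives only the leading term at large 't Hooft coupling $\lambda$. The flat-space amplitude does not determine the corrections, as stressed very recently in \cite{Barman}. We know of no calculation of these corrections for any fixed-angle hadronic amplitude.

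In the present work we remove the local approximation. Our input is the tree-level string amplitude on AdS$_5\times S^5$, known as the AdS Virasoro-Shapiro amplitude:
\begin{equation}
A(S,T)=\sum_{j\ge0}\lambda^{-j/2}A^{(j)}(S,T)\,,\qquad
A^{(0)}=-\frac{\Gamma(-S)\Gamma(-T)\Gamma(-U)}{\Gamma(1+S)\Gamma(1+T)\Gamma(1+U)}\,,
\label{VS}
\end{equation}
where $S+T+U=0$. We show that the glueball-fermion amplitude is given to all orders by four of its moments,
\begin{equation}
\mu_n(s,t)=\int_0^\infty dx\,x^{n-1}A(xs,xt)=\sum_{j\geq0}\lambda^{-j/2}\mu_n^{(j)}(s,t)\,,
\label{moments}
\end{equation}
together with a rational term fixed by supergravity. The general result is equation (\ref{main}). For minimal twists its first two orders are:
\begin{align}
\cA={}&\frac{8\pi^2\lambda^3}{N_c^2}\,\ZZ\,s^4\cos\frac{\theta}{2}\,\bigg\{\mu_9^{(0)}\nonumber\\
&+\frac{1}{\sqrt\lambda}\Big[\mu_9^{(1)}-\Big(\frac32 s\partial_s^2+\frac32t\partial_t^2+13\partial_s+6\partial_t+\frac{27}{s}\Big)\mu_8^{(0)}\Big]+O(\lambda^{-1})\bigg\}\,.
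\label{intro}
\end{align}
Here $\theta$ is the scattering angle, and the constants $Z_{\rm g}$ and $Z_{\rm f}$ contain all the dependence on the infrared. The first term is the Polchinski-Strassler integral. The second shows that it is not enough to insert the curved-space amplitude in that integral: at small angles this would give a correction of the wrong sign. The amplitude scales as $s^{2-\cT/2}$, in agreement with the counting rule of \cite{PS}, and we identify the origin of the extra factor $\sqrt s$ in \cite{MPS}.

Several earlier developments enter the calculation. Gillioz, Meineri and Penedones \cite{GMP} defined form factors and amplitudes of scalar operators in a conformal field theory from the singularities of correlators at $p_i^2=0$, and related them to the Mellin amplitude. Dodelson and Ooguri \cite{DO} showed that the softness of strings produces a power-law tail of the Mellin amplitude, controlled by moments of the flat-space amplitude. Differential operators which relate correlators of superconformal descendants to those of primaries were obtained in position space in \cite{DGS,KS}. The coefficients $A^{(j)}$ have been bootstrapped in \cite{AH,WWY,EGGH,AD}, most recently through $j=5$ for all Kaluza-Klein modes \cite{AD}, and they have been applied to energy correlators in \cite{RWW}. The new steps here are the solution of the Ward identities for the dilaton-dilatino amplitude on the light cone, equation (\ref{reduced}), and its evaluation in terms of the moments (\ref{moments}).

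The plan of the paper is the following. In section 2 we derive the dilaton-dilatino amplitude on AdS$_5\times S^5$. In section 3 we state our assumptions on the confining background, introduce the wave functions and obtain the fixed-angle amplitude. Section 4 deals with the Regge limit. In section 5 we compare with reference \cite{MPS} and describe the scope of the results.

\section{Dilaton-dilatino scattering amplitude on AdS$_5\times S^5$}

We set the AdS radius to one, so that $\alpha'=1/\sqrt\lambda$, and use the metric $(dz^2+dx^2)/z^2$ with mostly plus signature. All momenta are incoming. Particles 1 and 4 are fermions, while 2 and 3 are bosons.

\subsection{The AdS Virasoro-Shapiro amplitude}

Let $X$ be one of the complex scalars of the gauge theory. The operator $O_q={\rm Tr}X^{q+2}$ is chiral with respect to two supersymmetries, $Q$ and $Q'$. It has the descendants:
\begin{equation}
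E_q=Q^2O_q\,,\qquad \chi_q=Q'E_q\sim{\rm Tr}(F_+\lambda_{{\cal N}=4}X^q)\,,\qquad \cL_q=Q'^2E_q\sim{\rm Tr}(F_+^2X^q)\,,
\end{equation}
with dimensions $q+3$, $q+7/2$ and $q+4$. Notice that $E_q$ is the top component of an ${\cal N}=1$ chiral multiplet of $Q$, and also the bottom component of a chiral multiplet of $Q'$. The operators $\chi_q$ and $\cL_q$ are dual to Kaluza-Klein modes of the dilatino and the axio-dilaton. They are the highest-weight components of ${\cal O}^{(6)}_q$ and ${\cal O}^{(8)}_q$ in the notation of \cite{MPS}. We create the fermion with $\chi_k$ and the glueball with $\cL_l$, so that the twists are:
\begin{equation}
\tau_{\rm f}=k+3\,,\qquad\tau_{\rm g}=l+4\,,\qquad \cT=2K+14\,,\qquad K\equiv k+l\,.
\end{equation}

Denote by $\hat O_q$ the primaries with unit two-point function in position space. The interacting part of their correlator is \cite{RZ,CHT}:
\begin{equation}
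\langle\hat O_k\hat O_l\hat O_l^\dagger\hat O_k^\dagger\rangle=x_{12}^4x_{34}^4\int[d\delta]\,\cM(\delta_{12},\delta_{14})\prod_{i<j}\frac{\Gamma(\delta_{ij})}{(x_{ij}^2)^{\delta_{ij}}}\,,
\label{Mellin}
\end{equation}
where $[d\delta]=d\delta_{12}d\delta_{14}/(2\pi i)^2$ and $\sum_{j\ne i}\delta_{ij}=\Delta_i+2$. In particular $\delta_{34}=\delta_{12}$ and $\delta_{23}=\delta_{14}+l-k$. The AdS Virasoro-Shapiro amplitude is the Borel transform of $\cM$ \cite{AH,AD}:
\begin{equation}
N_c^2\,\cM=\kappa\,\lambda^{\frac{K+3}{2}}\int_0^\infty dx\,x^{K+5}e^{-\sqrt\lambda\,x}A\big(x(a-\delta_{12}),x(b-\delta_{14})\big)+{\cal R}\,,
\label{Borel}
\end{equation}
with:
\begin{equation}
a=\frac{K+8}{6}\,,\qquad b=\frac{2k-l+4}{3}\,,\qquad\kappa=\frac{(k+2)(l+2)}{(k!\,l!)^2(K+1)(K+2)}\,.
\end{equation}
These are equations (3)--(7) of \cite{AD} for our polarizations, with the overall factor $(k+2)(l+2)/N_c^2$ of the supergravity correlator restored. Thus, $A$ is the average of the amplitudes $A(S,T;n_{ij})$ of that reference over
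\begin{equation}
n_{12}=n_{34}=0\,,\qquad n_{13}=n_{24}=r\,,\qquad n_{14}=k-r\,,\qquad n_{23}=l-r\,,
\end{equation}
with weights $\binom kr\binom lr/\binom Kk$. For $k=l=0$ it is the amplitude of \cite{AH}.

The term ${\cal R}$ has the following origin. The supergravity Mellin amplitude \cite{RZ} is a rational function, which for $K=0$ reads:
\begin{equation}
N_c^2\,\cM_{\rm sugra}=\frac{4}{(1-\delta_{12})(1-\delta_{13})(1-\delta_{14})}\,.
\label{sugra}
\end{equation}
At large $a-\delta_{12}$ and $b-\delta_{14}$ it has an expansion in homogeneous terms of degrees $-3,-4,\dots$. Those down to degree $-(K+5)$ are reproduced by the polar terms of $A$. The remainder is annihilated by the Borel transform and must be kept separately. This remainder is ${\cal R}$. It is rational and independent of $\lambda$.

For physical kinematics, $s>0$ and $-s<t<0$, we define the moments (\ref{moments}) along a ray $0<\arg x<\pi/2$, which implements the Feynman prescription. They converge for $n\ge K+6$ at each order in $1/\sqrt\lambda$. Indeed, at the origin $A^{(j)}$ is no more singular than $x^{-K-5}$. At infinity $A^{(0)}$ decays exponentially, while $A^{(j)}/A^{(0)}$ grows only as $x^{2j}$ \cite{AHN}.

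The moment $\mu_n$ is homogeneous of degree $-n$. Therefore, expanding the exponential in (\ref{Borel}) gives the asymptotic series at large Mellin variables:
\begin{equation}
N_c^2\,\cM\sim\kappa\,\lambda^{\frac{K+3}{2}}\sum_{r\ge0}\frac{(-\sqrt\lambda)^r}{r!}\,\mu_{K+6+r}(a-\delta_{12},b-\delta_{14})+{\cal R}\,.
\label{tail}
\end{equation}
This is the argument of \cite{DO}, applied to each order of the curvature expansion.

\subsection{On-shell amplitudes and supersymmetry}

Let $m=-p^2$ denote a squared mass. From now on a scalar operator of dimension $q+2$ is normalized so that its two-point function is $-m^q\log p^2$, up to a polynomial. For a Weyl spinor of dimension $q+5/2$ there is an additional factor $\sum w\bar w$, where $w(p)$ are the two-component spinor wave functions. The Fourier transform of $x^{-2q-4}$ shows that:
\begin{equation}
\hat O_q=\sqrt{c_q}\,O_q\,,\qquad c_q=\frac{\pi^2}{4^q\,q!\,(q+1)!}\,.
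\label{cq}
\end{equation}

The bulk-to-boundary propagator is proportional to $z^2p^qK_q(pz)$. This is an entire function of $p^2$, plus $\log p^2$ times the normalizable solution. A tree-level amplitude is linear in each external wave. Hence, we can extract the string amplitude for normalizable waves from the connected correlator. We take the coefficient of $\prod_i\log p_i^2$ and divide, on each leg, by the coefficient of $\log p_i^2$ in the two-point function. The result is the amplitude for waves which give each operator a unit expectation value. This is the version for integer dimensions of the reduction formula of \cite{GMP}.

We call these on-shell amplitudes $f_{AB}$, where $A$ and $B$ are the operators on legs 1 and 2, and legs 4 and 3 carry their conjugates. At fixed angle the exponential decay of the string amplitude confines the interaction to $z^2|s|\lesssim\sqrt\lambda$, so that $f_{AB}$ can be expanded in powers of the $m_i$. Also, the coefficient of the four logarithms obeys the Ward identities by itself, because a derivative which acts on a logarithm removes it.

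Now, consider two chiral multiplets $\Phi_i=\phi_i+\vartheta\psi_i+\vartheta^2F_i$ of dimensions $q_i+2$, with $i=1,2$. The supercharges $Q$ and $\bar S$ shift $\vartheta$ by a constant and by a term linear in $x$, respectively. The two-point function maps a source of $\Phi$, which is a chiral superfield, covariantly into an expectation value of $\bar\Phi$. Therefore, an amputated $\bar\Phi$ leg transforms as a chiral superfield. Its bottom component is the amputated $\bar F$ and its top component is the amputated $\bar\phi$.

Let ${\cal G}$ be the coefficient of the four logarithms in $\langle\Phi_1\Phi_2\bar\Phi_2\bar\Phi_1\rangle$, with only legs 3 and 4 amputated. It satisfies:
\begin{equation}
\sum_{i=1}^4D_i\,{\cal G}=0\,,\qquad\sum_{i=1}^4\bar\sx_iD_i\,{\cal G}=0\,,\qquad D_i=\frac{\partial}{\partial\vartheta_i}\,.
\label{susy}
\end{equation}
Here $\sx$ is the $2\times2$ matrix associated with $x^\mu$ and $\bar\sx$ is its adjugate, with $\sx\bar\sx=x^2$. In momentum space the $x_i$ are the commuting operators $-i\partial/\partial p_i$.

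For an anticommuting spinor $v$ we write $v^2=\frac12v^T\varepsilon v$. Then $v_\alpha v_\beta=\varepsilon_{\alpha\beta}v^2$ and $(\bar\sx v)^2=x^2v^2$. We set $D=D_3+D_4$ and use $\simeq$ for equality when acting on ${\cal G}$. Equations (\ref{susy}) become $D_1\simeq-D_2-D$ and $\bar\sx_{12}D_2\simeq\bar\sx_{31}D+\bar\sx_{43}D_4$. The square of the second relation is:
\begin{equation}
x_{12}^2D_2^2\simeq x_{13}^2D^2+D^T\varepsilon\,\sx_{31}\bar\sx_{43}D_4+x_{34}^2D_4^2\,.
\label{square}
\end{equation}
In front of $D_2^2$ we may replace $D_1$ by $-D$. Multiplying (\ref{square}) by $D^2$, only the last term survives. Multiplying it by $-D_\alpha D_{4\beta}$, only the middle term survives. Since $D^2D_4^2=D_3^2D_4^2$, we obtain:
\begin{align}
x_{12}^2\,D_1^2D_2^2&\simeq x_{34}^2\,D_3^2D_4^2\,,\label{W1}\\
x_{12}^2\,D_{1\alpha}(D_4^T\varepsilon)^\beta D_2^2&\simeq(\sx_{13}\bar\sx_{43})_\alpha{}^\beta\,D_3^2D_4^2\,.\label{W2}
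\end{align}

Next, we set all $\vartheta_i=0$ and write $\partial_{ij}=\partial/\partial p_i-\partial/\partial p_j$:
\begin{align}
\partial_{12}^2\big[m_1^{q_1+1}m_2^{q_2+1}f_{FF}\big]&=\partial_{43}^2\big[m_1^{q_1}m_2^{q_2}f_{\phi\phi}\big]\,,\label{W1p}\\
\partial_{12}^2\big[m_1^{q_1}m_2^{q_2+1}W\big]&=(\sigma\cdot\partial_{13})(\bar\sigma\cdot\partial_{43})\big[m_1^{q_1}m_2^{q_2}f_{\phi\phi}\big]\,.\label{W2p}
\end{align}
The matrix $W$ is the amputated $\psi F$ amplitude multiplied by the factor $\sum w_1\bar w_1$ of leg 1. The relative signs and normalizations are fixed by the disconnected correlator. It also solves (\ref{susy}), its components are unit operators, and it is supported at $x_4=x_1$ and $x_3=x_2$, where $x_{34}^2$ and $\sx_{13}\bar\sx_{43}$ both reduce to $x_{12}^2$.

At $m_1=m_2=0$ we use the independent variables:
\begin{equation}
s=-2p_1\cdot p_2\,,\qquad t=-2p_1\cdot p_4\,,\qquad u=-2p_2\cdot p_4\,,\qquad m_4\,,
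\end{equation}
in terms of which $m_3=s+t+u+m_4$ and:
\begin{equation}
\partial_{43}^\mu=-2\big(p_1^\mu\partial_t+p_2^\mu\partial_u+p_4^\mu\partial_{m_4}\big)\,.
\label{d43}
\end{equation}
The only part of $\partial_{12}^2$ which lowers the powers of both $m_1$ and $m_2$ is $4s\,\partial_{m_1}\partial_{m_2}$. We compare the coefficients of $m_1^{q_1}m_2^{q_2}$ in (\ref{W1p}) and, for $q_1\ge1$, those of $m_1^{q_1-1}m_2^{q_2}$ in (\ref{W2p}). This gives:
\begin{equation}
f_{FF}=\frac{\partial_{43}^2f_{\phi\phi}}{4(q_1+1)(q_2+1)\,s}\,,\qquad
W=\frac{\sP_1\big(\bar\sP_2\,\partial_u+\bar\sP_4\,\partial_{m_4}\big)f_{\phi\phi}}{(q_2+1)\,s}\,.
\label{steps}
\end{equation}

When all the momenta are null, the helicity amplitude is defined by $Ww_4=f_{\psi F}\,w_1$, with $\bar\sP_iw_i=0$. The term with $\bar\sP_4$ drops out. For the other one we have $\sP_1\bar\sP_2w_4=-s\cos(\theta/2)\,w_1$, where $u=-s\cos^2(\theta/2)$ and the phases are chosen so that $w_4=w_1$ in the forward direction.

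We apply the first equation in (\ref{steps}) to the multiplets of $Q$, for which $(q_1,q_2)=(k,l)$. We apply the second to the multiplets of $Q'$, for which $(q_1,q_2)=(k+1,l+1)$. With $f\equiv f_{OO}$ the result is:
\begin{equation}
f_{\chi\cL}=-\frac{\cos(\theta/2)}{4(k+1)(l+1)(l+2)\,s}\;\partial_u\,\partial_{43}^2f\,.
\label{chiL}
\end{equation}

\subsection{Special conformal invariance}

The function $f$ is homogeneous of degree $-(K+2)$ in the invariants. Using this fact and equation (\ref{d43}), at $m_4=0$ we have:
\begin{align}
\tfrac14\partial_{43}^2f&=-(t\partial_t+u\partial_u+2)\,\partial_{m_4}f-s\,\partial_t\partial_uf\nonumber\\
&=(s\partial_s+K+1)\,\partial_{m_4}f-s\,\partial_t\partial_uf\,.
\label{box}
\end{align}
The derivative with respect to $m_4$ can be eliminated. An amputated leg transforms with the dimension $4-\Delta_i$, so the special conformal Ward identity \cite{BMS} is:
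\begin{equation}
\sum_{i=1,2,4}\Big[p_i^\mu\,\partial_i^2-2\,(p_i\cdot\partial_i+\Delta_i)\,\partial_i^\mu\Big]f=0\,,
\end{equation}
where $p_3$ has been eliminated, $\Delta_1=\Delta_4=k+2$ and $\Delta_2=l+2$. At $m_1=m_2=m_4=0$ the coefficient of $p_4^\mu$ gives:
\begin{align}
0={}&\tfrac14\partial_{43}^2f+(t\partial_t+u\partial_u+k+3)\,\partial_{m_4}f\nonumber\\
&+(s\partial_s+t\partial_t+k+2)\,\partial_tf+(s\partial_s+u\partial_u+l+2)\,\partial_uf\,.
\end{align}
We insert the first line of (\ref{box}) and use homogeneity again. With $m\equiv m_3=s+t+u$ we find:
\begin{equation}
(k+1)\,\partial_{m_4}f=\big[m\,\partial_t\partial_u+(l+1)\partial_t+(k+1)\partial_u\big]f\,.
\end{equation}
Substituting this in the second line of (\ref{box}) and differentiating, at $m=0$ we obtain:
\begin{equation}
\frac{k+1}{4}\,\partial_u\partial_{43}^2f=\Big\{\big[(l+2)\partial_t+(k+1)\partial_u\big](s\partial_s+K+1)-k\,s\,\partial_t\partial_u\Big\}\partial_uf\,.
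\end{equation}

It is convenient to trade $u$ for $m$. Then $\partial_u\to\partial_m$, $\partial_t\to\partial_t+\partial_m$ and $\partial_s\to\partial_s+\partial_m$. Defining $f_n(s,t)=\partial_m^nf|_{m=0}$, equation (\ref{chiL}) becomes:
\begin{align}
f_{\chi\cL}={}&-\frac{\cos(\theta/2)}{(k+1)^2(l+1)(l+2)\,s}\,\Big\{(l+3)\,sf_3+(l+2)(s\partial_s+K+1)\,\partial_tf_1\nonumber\\
&\qquad+\big[(l+2-k)\,s\partial_t+(K+3)(s\partial_s+K+1)\big]f_2\Big\}\,.
\label{reduced}
\end{align}
Thus, the dilaton-dilatino amplitude is determined by the amplitude of the primaries with three legs on the light cone, expanded to third order in the squared mass of the remaining leg.

\subsection{The light-cone limit of the Mellin representation}

Let ${\cal F}(s,t,u)$ be the correlator (\ref{Mellin}) with the third operator at the origin, and the other three replaced by normalizable waves of null momentum. For identical operators its Mellin representation was found in \cite{GMP}. We derive the case which we need from the identity:
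\begin{equation}
z^\Delta e^{ip\cdot x}=\Gamma(\Delta)\int\frac{d\alpha}{2\pi i}\,e^\alpha\left(\frac{z}{\alpha-ip\cdot x}\right)^\Delta\,,
\end{equation}
where the integral runs along the Hankel contour.

For $p^2=0$ the integrand is the bulk-to-boundary propagator from the point with embedding coordinates $(P^+,P^-,P^\mu)=(0,\alpha,ip^\mu/2)$. Recall that $x_{ij}^2=P_i^+P_j^-+P_i^-P_j^+-2P_i\cdot P_j$. Hence, in (\ref{Mellin}) we must replace:
\begin{equation}
x_{12}^2\to-\frac s4\,,\qquad x_{14}^2\to-\frac t4\,,\qquad x_{24}^2\to-\frac u4\,,\qquad x_{i3}^2\to\alpha_i\,.
\end{equation}
The three Hankel integrals give $1/[\Gamma(\delta_{13})\Gamma(\delta_{23})\Gamma(\delta_{34}-2)]$. They cancel three gamma functions, up to a factor $(\delta_{12}-1)(\delta_{12}-2)$, which we write as a derivative at fixed $t$ and $u$:
\begin{align}
{\cal F}&=4^{k+2}\,(k+1)!^2\,(l+1)!\;s^2\partial_s^2\big(s^2\widetilde{\cal F}\big)\,,\label{FF}\\
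\widetilde{\cal F}&=\int[d\delta]\,\cM\,\frac{\Gamma(\delta_{12})\Gamma(\delta_{14})\Gamma(\delta_{24})}{(-s)^{\delta_{12}}(-t)^{\delta_{14}}(-u)^{\delta_{24}}}\,,\qquad\delta_{12}+\delta_{14}+\delta_{24}=k+4\,.
\end{align}
By the definition of $f$ and equation (\ref{cq}), the coefficient of $\log(-m)$ in ${\cal F}$ is $-m^lf/c_k$. The free part of the correlator is a sum of monomials in the $x_{ij}^2$, so it does not contribute to this logarithm.

Using Euler's integral for $\Gamma(\delta_{24})(-u)^{-\delta_{24}}$ we have:
\begin{align}
\widetilde{\cal F}&=\int_0^\infty d\sigma\,\sigma^{k+3}e^{\sigma m}\,h(\sigma s,\sigma t)\,,\label{sigma}\\
h(s,t)&=e^{-s-t}\int[d\delta]\,\cM\,\frac{\Gamma(\delta_{12})\Gamma(\delta_{14})}{(-s)^{\delta_{12}}(-t)^{\delta_{14}}}\,.\label{h}
\end{align}
The singularity at $m=0$ comes from large $\sigma$. For large arguments the integral (\ref{h}) is dominated by the saddle point $\delta_{12}=-s$, $\delta_{14}=-t$. Since $\widetilde{\cal F}$ is homogeneous, we may give $s$, $t$ and $u$ a common phase with ${\rm Im}\,s>0$. This places the saddle away from the poles of $\cM$, in the region where (\ref{tail}) holds.

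The fluctuations around the saddle point have the exact generating function:
\begin{equation}
e^{-s}\int\frac{d\delta}{2\pi i}\,\Gamma(\delta)(-s)^{-\delta}e^{-\xi(\delta+s)}=\exp\big[s(e^\xi-1-\xi)\big]\,.
\end{equation}
Therefore, the complete asymptotic expansion of $h$ is:
\begin{equation}
h(s,t)\sim\;:\!\exp\Big[\sum_{j\ge2}\frac{s\partial_s^j+t\partial_t^j}{j!}\Big]\!:\cM(-s,-t)\equiv\sum_{n\ge0}h_n(s,t)\,.
\label{saddle}
\end{equation}
The colons place all derivatives on the right, and $h_n$ is the term of degree $-(K+6+n)$. Inserting the series (\ref{tail}) we find:
\begin{equation}
N_c^2\,h_n=\kappa\,\lambda^{\frac{K+3}2}\sum_{r=0}^n\frac{(-\sqrt\lambda)^r}{r!}\,P_{n-r}\,\mu_{K+6+r}+{\cal R}_n\,.
\label{hn}
\end{equation}
Here ${\cal R}_n$ is the rational function obtained by applying (\ref{saddle}) to ${\cal R}$, and the operators $P_r$ are generated by:
\begin{equation}
\sum_{r\ge0}\epsilon^rP_r=\;:\!\exp\Big[\epsilon\,(a\partial_s+b\partial_t)+\sum_{j\ge2}\frac{\epsilon^{j-1}}{j!}(s\partial_s^j+t\partial_t^j)\Big]\!:\,.
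\end{equation}
For instance, $P_0=1$ and $P_1=a\partial_s+b\partial_t+\frac12(s\partial_s^2+t\partial_t^2)$.

A power $\sigma^{-1-r}$ in the integrand of (\ref{sigma}) produces the singular term $-m^r\log(-m)/r!$. For the contribution of $h_n$ we have $r=n+l+2$. In the variables $(s,t,m)$ the derivative in (\ref{FF}) is $(\partial_s+\partial_m)^2$. Collecting the constants, we obtain:
\begin{equation}
f_n=16\pi^2(k+1)\,\frac{(l+1)!\,n!}{(n+l)!}\;s^2g_n\,,
\label{fn}
\end{equation}
where:
\begin{equation}
g_n=s^2h_n+2\partial_s(s^2h_{n-1})+\partial_s^2(s^2h_{n-2})\,,\qquad h_{-1}=h_{-2}=0\,.
\label{gn}
\end{equation}
Notice that the logarithm in ${\cal F}$ starts precisely at order $m^l$, which confirms that $f$ is regular at $m=0$.

\section{Glueball-fermion scattering amplitude at fixed angle}

\subsection{Basic setup}

We work in the same class of backgrounds as references \cite{PS,MPS}. The geometry is AdS$_5\times S^5$ for $z<z_0\sim1/\Lambda$, and it is modified or cut off beyond $z_0$. In the region $z<z_0$ each hadron is a normalizable mode of a single Kaluza-Klein field. We consider the regime $s,|t|,|u|\gg\sqrt\lambda\,\Lambda^2$.

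We keep the physical assumption of those references that the infrared region decouples from the hard process. The reason for it is that the interaction takes place at $z^2\lesssim\sqrt\lambda/s\ll z_0^2$. Since a planar amplitude has poles on the real $s$ axis, the limit is understood with $s$ slightly rotated into the upper half plane, or as an average over resonances (see \cite{Barman} for a discussion). We do not assume that the interaction is local, or that the space is flat over its extent. Our results are statements about the expansion in $1/\sqrt\lambda$, with the high-energy limit taken order by order as in equation (\ref{tail}).

\subsection{Dilaton and dilatino wave functions}

In AdS$_5$ the modes $z^2J_q(Mz)/\sqrt2$ are normalized to $\delta(M^2-M'^2)$ with the measure $dz/z^3$. The two-point function $-m^q\log p^2$ has the spectral density $M^{2q}$, so these modes give the operator an expectation value $M^q$. The wave with unit expectation value is therefore $z^2J_q(Mz)/(\sqrt2M^q)$.

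Accordingly, for $z<z_0$ we write the normalized glueball and fermion wave functions as:
\begin{align}
\varphi&=\sqrt{\frac{Z_{\rm g}}2}\;e^{ip\cdot x}\,\frac{z^2J_{l+2}(M_{\rm g}z)}{M_{\rm g}^{l+2}}\,,\label{wg}\\
\Psi&=\sqrt{\frac{Z_{\rm f}}2}\;e^{ip\cdot x}\,\frac{z^{5/2}}{M_{\rm f}^{k+1}}\big[J_{k+1}(M_{\rm f}z)P_++J_{k+2}(M_{\rm f}z)P_-\big]v(p)\,.\label{wf}
\end{align}
Here $v$ is a four-dimensional Dirac spinor and $P_\pm$ are the chiral projectors, with $w=P_+v$. The constants $Z_{\rm g}$ and $Z_{\rm f}$ are the residues of the hadron poles in the two-point functions of $\cL_l$ and $\chi_k$. As an example, for a hard wall with $J_{l+2}(M_{\rm g}z_0)=J_{k+1}(M_{\rm f}z_0)=0$ they are:
\begin{equation}
Z_{\rm g}=\frac{4M_{\rm g}^{2l+4}}{z_0^2J_{l+3}^2(M_{\rm g}z_0)}\,,\qquad Z_{\rm f}=\frac{4M_{\rm f}^{2k+2}}{z_0^2J_{k+2}^2(M_{\rm f}z_0)}\,.
\end{equation}
In any background $\ZZ\propto\Lambda^{\cT-4}$.

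At high energy $w$ is of order $s^{1/4}$ for one helicity, and smaller by a factor $M_{\rm f}/\sqrt s$ for the other. We calculate the dominant amplitude, in which both fermions have the first helicity.

\subsection{Glueball-fermion scattering to all orders}

By linearity in the external waves, the four-dimensional amplitude is $\cA=\ZZ f_{\chi\cL}$, up to higher powers of $\Lambda^2/s$. Inserting (\ref{fn}) in (\ref{reduced}) we arrive at our main result:
\begin{equation}
\boxed{\begin{aligned}
\cA={}&-\frac{16\pi^2\,\ZZ\,s\cos(\theta/2)}{(k+1)(l+1)(l+2)^2}\,\Big\{6s\,g_3+(l+2)^2(s\partial_s+K+3)\,\partial_tg_1\\
&\qquad+2\big[(l+2-k)\,s\partial_t+(K+3)(s\partial_s+K+3)\big]g_2\Big\}\,.
\end{aligned}}
\label{main}
\end{equation}
The functions $g_n$ are given by (\ref{gn}) and (\ref{hn}), with $s$ and $t$ as independent variables. Only the four moments $\mu_{K+6},\dots,\mu_{K+9}$ appear. For minimal twists the expression simplifies to:
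\begin{align}
\cA=-8\pi^2\ZZ\,s\cos\frac\theta2\,\Big[&3s^3h_3+(9\partial_s+2\partial_t)(s^3h_2)\nonumber\\
&+(9\partial_s^2+6\partial_s\partial_t)(s^3h_1)+(3\partial_s^3+6\partial_s^2\partial_t)(s^3h_0)\Big]\,.
\end{align}

The leading term of (\ref{main}) is of order $\lambda^{(K+6)/2}$, while the rational terms are of order $\lambda^0$. Hence, the first five corrections involve only the moments of $A^{(0)},\dots,A^{(5)}$, which are the coefficients obtained in \cite{AD}.

Let us write out the first correction. Only $h_3$ and $h_2$ contribute to this order, and the curly bracket in (\ref{main}) is:
\begin{equation}
6s^3h_3+2s^3\Big[(K+9)\partial_s+(l+2-k)\partial_t+\frac{K^2+8K+27}{s}\Big]h_2+\dots\,.
\label{curly}
\end{equation}
Up to the common factor $\kappa\lambda^{(K+3)/2}/N_c^2$, equation (\ref{hn}) gives
\begin{equation}
6h_3=-\lambda^{3/2}\mu_{K+9}+3\lambda P_1\mu_{K+8}+\dots\,,\qquad 2h_2=\lambda\,\mu_{K+8}+\dots\,.
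\end{equation}
Thus, we obtain:
\begin{equation}
\cA=\frac{C_{kl}\,\lambda^{\frac{K+6}2}}{N_c^2}\,\ZZ\,s^4\cos\frac\theta2\,\Big\{\mu_{K+9}^{(0)}+\frac{1}{\sqrt\lambda}\Big[\mu_{K+9}^{(1)}-{\cal D}\,\mu_{K+8}^{(0)}\Big]+O(\lambda^{-1})\Big\}\,,
\label{NLO}
\end{equation}
where:
\begin{align}
C_{kl}&=\frac{16\pi^2\kappa}{(k+1)(l+1)(l+2)^2}\,,\label{Ckl}\\
{\cal D}&=\frac32\big(s\partial_s^2+t\partial_t^2\big)+\Big(\frac{3K}2+13\Big)\partial_s+(k+6)\,\partial_t+\frac{K^2+8K+27}{s}\,.
\end{align}
For $k=l=0$ this is equation (\ref{intro}).

The leading coefficient does not vanish at any angle. To see this we use the pole expansion of the string amplitude, as in \cite{Bianchi}. Let $\xi=-t/s$. The function $A^{(0)}(x,-\xi x)$ is real for $x>0$. Its only singularities there are simple poles at the integers $N\ge1$, with residues $-[(1-\xi N)_{N-1}/N!]^2$, where $(y)_n$ is the Pochhammer symbol. The contour passes above them, so that:
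\begin{equation}
s^n\,{\rm Im}\,\mu_n^{(0)}=\pi\sum_{N\ge1}N^{n-1}\left[\frac{(1-\xi N)_{N-1}}{N!}\right]^2\ge\pi\,,\qquad0<\xi<1\,.
\label{Im}
\end{equation}
Every term of (\ref{main}) has degree $-(K+5)$ in $s$ and $t$. Therefore, at fixed angle:
\begin{equation}
\cA\propto s^{2-\cT/2}\,,\qquad\frac{d\sigma}{dt}=\frac{|\cA|^2}{16\pi s^2}\propto s^{-12-2K}\,.
\label{scaling}
\end{equation}
The curvature corrections change the angular distribution, but not these exponents.

\subsection{Comparison with the local approximation}

The first term of (\ref{NLO}) can be checked by an independent calculation in the manner of \cite{PS}. Consider an axio-dilaton and a dilatino whose $U(1)$ charges have the same sign. The corresponding component of the flat-space type IIB amplitude \cite{BO} is:
\begin{equation}
8\pi G\,\Big(\frac{\alpha'}4\Big)^3\,\tilde s^4\cos\frac\theta2\;A^{(0)}\Big(\frac{\alpha'\tilde s}4,\frac{\alpha'\tilde t}4\Big)\,,
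\end{equation}
where the local invariants are $\tilde s=z^2s$ and $\tilde t=z^2t$.

The integral over $S^5$ replaces $8\pi G$ by $4\pi^2I_{kl}/N_c^2$, where $I_{kl}$ is the overlap of the harmonics. Their squared norms are proportional to $|X|^{2k}$ and $|X|^{2l}$, with $X$ now a complex coordinate on the unit sphere. The average of $|X|^{2q}$ is $2/[(q+1)(q+2)]$, which leads to:
\begin{equation}
I_{kl}=\frac{(k+1)(k+2)(l+1)(l+2)}{2(K+1)(K+2)}\,.
\end{equation}
The spinor normalized in the local frame is $\sqrt z\,v$. Then, at small $z$ the wave functions (\ref{wg}) and (\ref{wf}) of the four hadrons supply the factor:
\begin{equation}
\frac{\ZZ\;z^{\cT}}{4^{K+4}\,(k+1)!^2\,(l+2)!^2}\,.
\end{equation}
Integrating with the measure $dz/z^5$ and setting $x=\alpha'z^2/4$, we find:
\begin{equation}
\cA_{\rm local}=\frac{32\pi^2I_{kl}}{(k+1)!^2\,(l+2)!^2}\;\frac{\lambda^{\frac{K+6}2}}{N_c^2}\,\ZZ\,s^4\cos\frac\theta2\;\mu^{(0)}_{K+9}\,.
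\end{equation}
The prefactor is equal to $C_{kl}$ of equation (\ref{Ckl}). Thus, the two calculations agree in angular dependence, sign and normalization for all $k$ and $l$.

\section{The Regge limit}

Now, we consider $s\gg|t|\gg\sqrt\lambda\,\Lambda^2$. In conformal Regge theory \cite{CGP} a trajectory $j(\nu)$ gives the following contribution to the Mellin amplitude at large $\delta_{12}$:
\begin{equation}
\cM\approx\int_0^\infty d\nu\,\beta(\nu)\,(-\delta_{12})^{j-4}\,|\Gamma(\omega_k)\Gamma(\omega_l)|^2\,\frac{\Gamma(\delta_{14}-\omega_k)\Gamma(\delta_{14}-\bar\omega_k)}{\Gamma(\delta_{14})\Gamma(\delta_{14}+l-k)}\,,
\end{equation}
where $\omega_q=q+1+(j+i\nu)/2$ and $\beta$ includes the signature factor. The shift of the spin by four units is due to the prefactor in (\ref{Mellin}).

We set $y=K+2+j$ and use the inverse factorial expansion \cite{DLMF}:
\begin{equation}
\frac{\Gamma(\delta-\omega_k)\Gamma(\delta-\bar\omega_k)}{\Gamma(\delta+l-k)}\sim\sum_{n\ge0}\frac{(-1)^n}{n!}\,|(\omega_l)_n|^2\,\Gamma(\delta-y-n)\,.
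\end{equation}
Each term makes the integral (\ref{h}) elementary, and at leading order in $t/s$ we get:
\begin{equation}
h_n\approx\int_0^\infty d\nu\,\beta(\nu)\,|\Gamma(\omega_k)\Gamma(\omega_l)|^2\,s^{j-4}(-t)^{-y}\,\frac{|(\omega_l)_n|^2}{n!\;t^n}\,.
\end{equation}
In this limit the curly bracket of (\ref{main}) reduces to $s^3[6h_3+2(l+2-k)\partial_th_2]$. The two terms combine by means of the identity:
\begin{equation}
|\omega_l+2|^2-(l+2-k)(y+2)=|\omega_k|^2\,,
\end{equation}
which leads to:
\begin{align}
\cA\approx{}&\frac{16\pi^2\,\ZZ\,|t|^{2-\cT/2}}{(k+1)(l+1)(l+2)^2}\int_0^\infty d\nu\,\beta(\nu)\Big(\frac s{|t|}\Big)^{j(\nu)}\nonumber\\
&\times\Big|\Gamma\Big(\tau_{\rm f}-1+\frac{j+i\nu}2\Big)\,\Gamma\Big(\tau_{\rm g}-1+\frac{j+i\nu}2\Big)\Big|^2\,.
\label{Regge}
\end{align}

This provides a test of (\ref{main}) beyond the leading order in $1/\sqrt\lambda$. In the bulk description of the Pomeron \cite{BPST}, a hadron of twist $\tau$ couples to the mode $\nu$ through the overlap:
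\begin{equation}
\int_0^\infty\frac{dz}z\,z^{2\tau+j-2}K_{i\nu}(z\sqrt{-t})\;\propto\;\Big|\Gamma\Big(\tau-1+\frac{j+i\nu}2\Big)\Big|^2\,.
\end{equation}
Equation (\ref{Regge}) contains exactly one such factor for the fermion and one for the glueball, for any $j$ and $\nu$. This factorization was not used in the derivation.

Let us specialize to minimal twists, and take $\lambda\to\infty$ at fixed
\begin{equation}
\rho=\frac{Y}{2\sqrt\lambda}\,,\qquad Y=\log\frac s{|t|}\,.
\end{equation}
In this limit we only need the leading strong-coupling data \cite{BPST,CGP}:
\begin{equation}
j(\nu)=2-\frac{\nu^2+4}{2\sqrt\lambda}\,,\qquad\beta(\nu)=\frac{2}{\pi^2N_c^2}\,\frac{\nu\sinh\pi\nu}{\nu^2+4}\,,
\end{equation}
where $\beta$ is normalized to reproduce (\ref{sugra}). Using $|\Gamma(1+i\nu/2)|^2=(\pi\nu/2)/\sinh(\pi\nu/2)$, equation (\ref{Regge}) becomes:
\begin{equation}
\cA\approx\frac{\pi^2\ZZ}{256N_c^2}\frac{s^2}{|t|^7}\int_0^\infty\! d\nu\,\nu^3\coth\frac{\pi\nu}2\,(\nu^2+4)(\nu^2+16)^2(\nu^2+36)\,e^{-\rho(\nu^2+4)}\,.
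\label{resummed}
\end{equation}
This sums all the powers of $Y/\sqrt\lambda$. For $\rho\gg1$ the integral is dominated by small $\nu$, and the amplitude displays the Pomeron intercept:
\begin{equation}
\cA\approx\frac{72\pi^{3/2}\,\ZZ}{N_c^2\,|t|^5\rho^{3/2}}\Big(\frac s{|t|}\Big)^{2-2/\sqrt\lambda}\,.
\end{equation}

For $\rho\ll1$ we change variables to $H=\nu^2+4$. Up to terms which are finite at $\rho=0$, we may replace the hyperbolic cotangent by one and extend the integral to $H=0$. The polynomial in the integrand is:
\begin{equation}
(H-4)H(H+12)^2(H+32)=H^5+52H^4+688H^3+960H^2-18432H\,,
\end{equation}
and therefore:
\begin{equation}
\cA\approx\frac{15\pi^2\lambda^3\ZZ}{N_c^2}\,\frac{s^2}{|t|^7Y^6}\Big[1+\frac{52}5\rho+\frac{172}5\rho^2+16\rho^3-\frac{768}5\rho^4+O(\rho^6)\Big]\,.
\label{smallrho}
\end{equation}

We can compare this with the small-angle limit of (\ref{intro}). For large $S$ and small $T$ we have $A^{(0)}\approx-S^{2T-2}/T$, so that at large $Y$:
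\begin{equation}
\mu_n^{(0)}\approx\frac{(n-4)!}{s^2\,|t|^{n-2}\,(2Y)^{n-3}}\,.
\end{equation}
The first term of (\ref{intro}) then reproduces the prefactor of (\ref{smallrho}). According to (\ref{smallrho}), the first relative correction is $\frac{26}5Y/\sqrt\lambda$. The derivative term in (\ref{intro}) contributes:
\begin{equation}
-\frac{{\cal D}\mu_8^{(0)}}{\sqrt\lambda\,\mu_9^{(0)}}\approx\frac{27}{\sqrt\lambda\,|t|}\,\frac{\mu_8^{(0)}}{\mu_9^{(0)}}=\frac{54}5\,\frac Y{\sqrt\lambda}\,,
\end{equation}
and hence the moment of $A^{(1)}$ accounts for $-\frac{28}5Y/\sqrt\lambda$. Replacing $A^{(0)}$ by $A$ in the Polchinski-Strassler integral would keep only this last contribution, whose sign is opposite to that of the full correction.

\section{Discussion and conclusions}

We have obtained the leading power of the glueball-fermion amplitude at fixed angle to all orders in the strong-coupling expansion. The result (\ref{main}) depends on the infrared only through the residues $Z_{\rm g}$ and $Z_{\rm f}$. Hence, the angular distribution is the same for all the backgrounds of section 3.1, at every order in $1/\sqrt\lambda$. Equation (\ref{smallrho}) also quantifies the accuracy of the local approximation: at small angles it requires $\sqrt\lambda\gg\frac{26}5\log(s/|t|)$.

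Our exponent differs from that of reference \cite{MPS}, where $\cA\propto s^{5/2-\cT/2}$ was found and interpreted as the scattering of two pairs of constituents. The difference comes from the factor $g_{MN}k_3^M\widetilde\Gamma^N$ in that calculation. There $k_3$ is already the momentum in the local frame, while the Dirac matrix still carries a vielbein $r/R$, with $r=R^2/z$. This turns the measure $r^3R^2$ into $r^4R$. Since the integral is dominated by $r\propto\sqrt s$, the amplitude acquires an extra factor $\sqrt s$. Without it the scaling agrees with (\ref{scaling}). The cross sections for $(k,l)=(0,0)$ and $(0,1)$ then fall as $s^{-12}$ and $s^{-14}$, instead of $s^{-11}$ and $s^{-13}$.

For a comparison of the angular dependence we need the real dilaton, which for $l=0$ is dual to $(\cL_0+\cL_0^\dagger)/\sqrt2$. The transition between $\cL_0$ and $\cL_0^\dagger$ is forbidden by the bonus $U(1)$ selection rule for four-point functions \cite{bonus}. Therefore, the dilaton amplitude is the average of (\ref{main}) and its image under $p_2\leftrightarrow p_3$. This exchange reverses the sign of the spinor factor $s\cos(\theta/2)$ and interchanges $s$ and $u$ in the rest. At leading order and for minimal twists it gives:
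\begin{equation}
\cA_{\rm dilaton}=\frac{4\pi^2\lambda^3}{N_c^2}\,\ZZ\,s\cos\frac\theta2\;(s^3-u^3)\,\mu_9^{(0)}\,.
\end{equation}
The cubic polynomial is odd under $s\leftrightarrow u$, as Bose symmetry requires. The polynomial used in \cite{MPS} is proportional to $24s^3+88s^2t+140st^2+49t^3$. It does not vanish at $s=u$, so it does not satisfy this condition.

Finally, let us delimit our results. They rest on the decoupling of the infrared region, and they do not address effects which are non-perturbative in $1/\sqrt\lambda$. We have treated highest-weight states and the dominant helicity amplitude. At a generic angle the answer is expressed through the convergent integrals (\ref{moments}), which we have not evaluated numerically. The Regge region $|t|\lesssim\sqrt\lambda\,\Lambda^2$ considered in \cite{MPS} depends on the details of the confining geometry and lies outside our calculation. Also, if confinement mixes a hadron with fields of lower twist, those components dominate at high energy \cite{PS}. For the components $O_q$ and $E_q$ the required elastic amplitudes are contained in equations (\ref{fn}) and (\ref{steps}).

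\end{document}
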